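\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\wb}{\bar w}
\newcommand{\wt}{\tilde w}
\newcommand{\zb}{\bar\zeta}
\newcommand{\zt}{\tilde\zeta}

\title[Discrete symmetry and Navier--Stokes equation]
{Large data, discrete symmetry and the regular set for the
Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Navier--Stokes flows on $\R^3$ with $N$ mirror planes through a
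common axis. We prove that they are globally regular if the $L^3$ norm of
the datum is at most $cN^{1/3}$, or if its weighted radial-angular norm is
at most $cN^{1/4}$, where $c$ is an absolute constant. This joins Kato's
theorem for small data to the Ladyzhenskaya--Ukhovskii--Yudovich theorem
for large axisymmetric data without swirl. The same estimate with a larger
exponent would imply global regularity without any symmetry. For arbitrary
finite energy data, the regular set of a symmetric solution contains
$\{t\ge CN^{-2}\|u_0\|_{L^2}^4\}$. For large $N$, the smallness assumption
in Theorem D of Caffarelli--Kohn--Nirenberg can be dropped.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the initial value problem
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_tu+(u\cdot\nabla)u-\Delta u&=&-\nabla P\\
\nabla\cdot u&=&0\\
u(0,x)&=&u_0(x)
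\end{array}\right.
\end{equation}
on $\R^+\times\R^3$, with $u_0\in L^2(\R^3)$ divergence free. A
\emph{Leray--Hopf solution} is a weakly continuous solution in
$L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ which satisfies the energy inequality
starting from time $0$ and from almost every later time. \emph{Suitable weak
solutions} \cite{CKN} satisfy in addition the local energy inequality, with
$P=R_iR_j(u_iu_j)$. A set is \emph{regular} if $u$ is bounded near each of
its points. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$.

Small data are known to give global smooth solutions in $L^3$ \cite{Kato}
and, more generally, in $BMO^{-1}$ \cite{KT}. Smallness measured at a single
point still gives information: by Theorem D of \cite{CKN}, a paraboloid
\[
\Pi_\alpha:=\{(t,x)\in\R^+\times\R^3:\ t>|x|^2/\alpha\}
\]
is regular when $\||x|^{-1/2}u_0\|_2$ is small. D'Ancona and Luc\`a asked how
the behaviour of the datum in the angular variables affects this set. They
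used the norms
\[
\|f\|_{L^2_{|x|}L^q_\theta}:=
\Big(\int_0^\infty\|f(\rho\,\cdot)\|^2_{L^q(\mathbb S^2)}\,\rho^2\,d\rho\Big)^{1/2},
\]
and the two ends of their scale of results are the following.

\begin{theorem}[D'Ancona--Luc\`a \cite{DL}]\label{thm:DL}
If $\||x|^{-1/2}u_0\|_{L^2_{|x|}L^4_\theta}$ is small enough, then \eqref{NS}
has a global smooth solution. Given $\alpha>0$, if $\||x|^{-1/2}u_0\|_2$ is
small enough in terms of $\alpha$, then $\Pi_\alpha$ is regular for every
suitable weak solution.
\end{theorem}

Kang, Miura and Tsai \cite{KMT1,KMT2} later replaced the weighted $L^2$ norm by
the scaled energies $R^{-1}\int_{|x|<R}|u_0|^2$ and treated other weights.
To obtain a whole paraboloid they also need smallness. For large data, the
classical global result is that of Ladyzhenskaya \cite{Lad} and of Ukhovskii
and Yudovich \cite{UY}, which requires axial symmetry and no swirl. We show
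that a \emph{finite} group of symmetries is enough to remove smallness, and we
determine how large the data may be in terms of the order of the group.

\begin{definition}
Let $G_N$ be the group of order $2N$ generated by the rotation of angle
$2\pi/N$ about the $x_3$ axis and by the reflection $x_2\mapsto-x_2$. A vector
field $f$ is \emph{$N$-symmetric} if $f(gx)=gf(x)$ for all $g\in G_N$.
\end{definition}

An $N$-symmetric flow is a genuinely three dimensional flow in a wedge of
angle $\pi/N$ with free slip walls. Every $N$-symmetric datum has
$N$-symmetric suitable weak solutions, since Leray's regularization with a
radial mollifier preserves the symmetry. A field is $N$-symmetric for all $N$
exactly when it is axisymmetric without swirl. We assume $N\ge8$ throughout;
for bounded $N$ our thresholds are those of the small data theory.

Our main result is the following.

\begin{theorem}\label{thm:global}
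There are absolute constants $c,C>0$ with the following property. Let
$u_0\in L^2$ be divergence free and $N$-symmetric, and assume
\begin{equation}\label{hyp:strong}
\|u_0\|_3\le cN^{1/3}\qquad\text{or}\qquad
\||x|^{-1/2}u_0\|_{L^2_{|x|}L^4_\theta}\le cN^{1/4}.
\end{equation}
Then \eqref{NS} has exactly one Leray--Hopf solution. It is smooth for $t>0$,
and
\begin{equation}\label{bound}
\|u(t)\|_\infty\le CN^2t^{-1/2},\qquad t>0.
\end{equation}
If \eqref{hyp:strong} is weakened to
\begin{equation}\label{hyp:weak}
\|u_0\|_{L^{3,\infty}}\le cN^{1/3}\qquad\text{or}\qquad
\sup_{t>0}t^{1/8}\|e^{t\Delta}u_0\|_4\le cN^{1/4},
\end{equation}
then every $N$-symmetric Leray--Hopf solution is smooth for $t>0$ and
satisfies \eqref{bound}.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item The first condition in \eqref{hyp:strong} says that the $L^3$ norm of
$u_0$ \emph{in one wedge} is small. So the threshold in Kato's theorem is
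uniform in the angle of the wedge. Letting $N\to\infty$, we recover global
regularity without swirl, together with the polynomial bound
$\sqrt t\,\|u(t)\|_\infty\le C(1+\|u_0\|_{L^{3,\infty}})^6$.

\item The data can be large in $BMO^{-1}$, and they need not be close to
axisymmetric ones. Let $V$ be axisymmetric without swirl, and let $\phi$ be
any divergence free field supported in one open wedge, with
$\|V\|_3,\|\phi\|_3\le c/3$. Then
\[
u_0=N^{1/3}V+\sum_{g\in G_N}g\,\phi(g^{-1}x)
\]
is admissible. The size of $\phi$ does not shrink as the axisymmetric part
grows, whereas stability theorems such as \cite{GIP,DL2} allow a perturbation
whose size depends on the reference flow.
\end{enumerate}

The two exponents are optimal in the following sense.

\begin{proposition}\label{prop:sharp}
Let $\gamma=1/3$ for the first norm in \eqref{hyp:strong} and $\gamma=1/4$ for
the second. Suppose that there are sequences $N_k,K_k,B_k$, with
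$K_kN_k^{-\gamma}\to\infty$, such that every $N_k$-symmetric divergence free
datum in $C_c^\infty$ of norm at most $K_k$ has a global smooth solution with
$\sqrt t\,\|u(t)\|_\infty\le B_k$. Then every divergence free datum in
$C_c^\infty(\R^3)$, symmetric or not, has a global smooth solution.
\end{proposition}

Blow-up is now known for smooth forces; see \cite{LR}, where an announcement
of unforced blow-up by Alp\"oge and Buckmaster is also reported. We use
neither.

Theorem \ref{thm:global} comes from a criterion for the regularity of a single
time $T$, valid for all finite energy data.

\begin{theorem}\label{thm:time}
For each $A\ge1$ there are $\delta,C>0$, independent of $N$, such that the
following holds. Let $T>0$ and $u_0=a_0+w_0$, where $a_0,w_0\in L^2$ are
divergence free and $N$-symmetric, and
\begin{gather}
\|\nabla e^{t\Delta}a_0\|_\infty\le A\,T^{-1/8}t^{-7/8},\qquad 0<t\le T,
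\label{H1}\\
\|w_0\|_2^2+\int_0^T\|e^{t\Delta}a_0\|_4^4\,dt\le\delta N\sqrt T.\label{H2}
\end{gather}
Then every $N$-symmetric Leray--Hopf solution is smooth near
$\{T\}\times\R^3$, and $\|u(T)\|_\infty\le CN^2T^{-1/2}$.
\end{theorem}

The choice $a_0=0$ shows that the regular set fills the half space as
$N\to\infty$, however large the energy is.

\begin{corollary}
For every $N$-symmetric Leray--Hopf solution, the set of points with $t>0$ and
$t\ge CN^{-2}\|u_0\|_2^4$ is regular.
\end{corollary}

Finally, we remove the smallness from Theorem D. This last result is proved by
compactness and gives no rate.

\begin{theorem}\label{thm:parab}
For all $M,\alpha>0$ there is $N_0$ such that, if $N\ge N_0$ and
\[
\sup_{R>0}\frac1R\int_{|x|<R}|u_0|^2\le M,
\]
then $\Pi_\alpha$ is regular for every $N$-symmetric suitable weak solution.
This applies in particular when $\||x|^{-1/2}u_0\|_2^2\le M$.
\end{theorem}

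The closest earlier work is that of Liu and Zhang \cite{LZ}. They prove global
regularity for data made of an axisymmetric field without swirl and of angular
Fourier modes of high order. Their data need no mirror symmetry, but the
coefficients are fixed first and the order is then taken large. Here the datum
is arbitrary in each wedge, and the threshold is explicit and sharp.

Our problem is also a relative of the thin domain problem \cite{RS,IRS}, and
we borrow from it the splitting into a mean and a fluctuation. A wedge,
however, is thin only near its edge, and at distance $N\sqrt t$ from the axis
the fluctuation is no longer damped. Moreover, the mean flow stretches its own
vorticity. We use the quantity $\omega_\theta/r$ of \cite{Lad,UY}, and the
method of splitting data due to Calder\'on \cite{Cal}, in the Besov form of
\cite{Bar}. The new ingredient is a closed system for two weighted
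enstrophies, with weights $r^{-2}$ and $Nr/(N+r)$. The second one controls the
coupling between mean and fluctuation at all distances from the axis at once.

\begin{remark}
Our results say nothing new about solutions without symmetry. The reflection
is essential to the method: a version of Theorem \ref{thm:global} for
rotations alone would contain the open problem of axisymmetric flows with
swirl.
\end{remark}

Section \ref{sec:prelim} contains the weighted inequalities. Theorem
\ref{thm:time} is proved in Section \ref{sec:time}, Theorem \ref{thm:global}
and Proposition \ref{prop:sharp} in Section \ref{sec:global}, and Theorem
\ref{thm:parab} in Section \ref{sec:parab}.

\section{Preliminaries}\label{sec:prelim}

The symbol $\lesssim$ denotes an inequality up to a constant independent of $N$
and of the functions involved. We need the following classical facts; see
\cite{RRS,Kato}.
\begin{enumerate}
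\item[(F1)] Let $u$ be a Leray--Hopf solution which satisfies the energy
inequality from time $s$, with $u(s)\in H^1$. Then there is $T^*>s$ such that
$u\in C([s,T^*);H^1)\cap C^\infty((s,T^*);H^k)$ for all $k$, and either
$T^*=\infty$ or $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T^*$.
\item[(F2)] If such a smooth solution has $\|u(t)\|_6\le K$ on $[7/8,1]$, with
$K\ge1$, then $\|u(1)\|_\infty\lesssim K^2$. This is the local theory in $L^6$,
whose time of existence is comparable to $K^{-4}$.
\item[(F3)] A Leray--Hopf solution in $L^5_tL^5_x$ or in $L^8_tL^4_x$ on an
interval $(0,T)$ is the only one with its datum on that interval.
\end{enumerate}

From now on $(r,\theta,z)$ are cylindrical coordinates, and $f_h=(f_1,f_2)$.
For a vector field $f$ we set
\[
\bar f(x):=\frac1{2\pi}\int_0^{2\pi}\mathcal R_{-\varphi}
f(\mathcal R_\varphi x)\,d\varphi,\qquad\tilde f:=f-\bar f,
\]
where $\mathcal R_\varphi$ is the rotation of angle $\varphi$ about the axis.
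This averaging commutes with divergence, curl and $\Delta$. It is an orthogonal
projection for $\int\mu|f|^2$ and for $\int\mu|\nabla f|^2$, for any weight
$\mu=\mu(r)$.

In the rest of this section, $w\in\bigcap_kH^k$ is divergence free and
$N$-symmetric, and $\zeta=\curl w$. By the reflection symmetry, $w_\theta$,
$\zeta_r$ and $\zeta_z$ are odd in $\theta$. Hence
\[
\wb=\wb_re_r+\wb_ze_z,\qquad\zb=\zb_\theta e_\theta,\qquad q:=\zb_\theta/r,
\]
and $q$ is a smooth function in $H^1$. Note that $|\wb_r|/r\le|\nabla\wb|$.

By the rotation symmetry, the Cartesian components of $\wt$ and $\zt$ contain
only Fourier modes $e^{ik\theta}$ with $|k|\ge N-1$, and those of $\nabla\wt$
only modes with $|k|\ge N-2$. If a scalar $g$ contains only modes $|k|\ge n$,
Parseval's identity on circles gives, for any weight $\mu(r)$,
\begin{equation}\label{hardy}
\int\mu\frac{|g|^2}{r^2}\le\frac1{n^2}\int\mu|\nabla g|^2 .
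\end{equation}
The Cartesian components of $w_h$, $\zeta$ and $\partial_z\zeta$ have zero mean
on every circle about the axis. For such functions \eqref{hardy} holds with
$n=1$, and Poincar\'e's inequality on circles gives
\begin{equation}\label{poinc}
\|g/r\|_p\lesssim\|\nabla g\|_p,\qquad p=2,4,\infty .
\end{equation}

We shall use only the two weights
\[
\mu=r^{-2}\qquad\text{and}\qquad\mu=m:=\frac{Nr}{N+r}.
\]
Both satisfy $|\partial_r\mu|\le2\mu/r$ and $\Delta\mu\le4\mu/r^2$, and their
Hessians have operator norm at most $6\mu/r^2$. In addition,
$m\le\min(r,N)$, $\partial_r^2m\le0$ and $\Delta m\le m/r^2$. On the axis,
$w_h$ and $\zeta$ vanish, while $\wt$ vanishes to order at least $7$. Together
with \eqref{hardy}, this justifies the integrations by parts below. We define
\begin{gather*}
X:=\int m|\zeta|^2,\qquad Y:=\int\frac{|\zeta|^2}{r^2},\qquad
Z:=\int|\zeta|^2=\int|\nabla w|^2,\\
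D_X:=\int m|\nabla\zeta|^2,\qquad
D_Y:=\int|\nabla q|^2+\int\frac{|\nabla\zt|^2}{r^2}.
\end{gather*}

\begin{lemma}\label{lem:divcurl}
For both weights,
\begin{equation}\label{dc1}
\int\mu|\nabla\wt|^2\le2\int\mu|\zt|^2,\qquad
\int\mu|\nabla^2\wt|^2\le2\int\mu|\nabla\zt|^2 .
\end{equation}
Moreover,
\begin{equation}\label{dc2}
\int m\big(|\nabla\wb|^2+|\nabla\wt|^2\big)\le2X .
\end{equation}
\end{lemma}

\begin{proof}
A divergence free field $f$ satisfies
$|\nabla f|^2-|\curl f|^2=\partial_i\partial_j(f_if_j)$. Therefore
\[
\int\mu|\nabla f|^2=\int\mu|\curl f|^2+\int(\partial_i\partial_j\mu)f_if_j .
\]
For $f=\wt$ or $f=\partial_k\wt$, the last term is at most
$6(N-2)^{-2}\int\mu|\nabla f|^2$ by \eqref{hardy}. This gives \eqref{dc1}. For
$f=\wb$ and $\mu=m$, the last term equals $\int(\partial_r^2m)\wb_r^2\le0$,
and \eqref{dc2} follows.
\end{proof}

\begin{lemma}\label{lem:diss}
We have
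\[
-\int m\,\zeta\cdot\Delta\zeta\ge\tfrac12D_X,\qquad
-\int r^{-2}\zeta\cdot\Delta\zeta\ge\tfrac12D_Y,\qquad
Y^2\lesssim ZD_Y .
\]
\end{lemma}

\begin{proof}
The first integral equals $D_X-\frac12\int(\Delta m)|\zeta|^2$, and we apply
\eqref{hardy} with $n=1$. In the second, $\zb$ and $\zt$ contribute separately.
The contribution of $\zt$ is at least
$(1-2(N-1)^{-2})\int r^{-2}|\nabla\zt|^2$, in the same way. That of $\zb$ is
\[
-\int q\Big(\Delta q+\frac2r\partial_rq\Big)
=\int|\nabla q|^2+2\pi\int_\R q^2\big|_{r=0}\,dz .
\]
For the last claim we add the two inequalities
\[
\int q^2=-\int q\,r\partial_rq\le\|\zb\|_2\|\nabla q\|_2,\qquad
\int\frac{|\zt|^2}{r^2}\le\|\zt\|_2\Big\|\frac{\zt}{r^2}\Big\|_2
\le\|\zt\|_2\Big\|\frac{\nabla\zt}r\Big\|_2 .\qedhere
\]
\end{proof}

The gain of a power of $N$ comes from the next inequality.

\begin{lemma}\label{lem:sector}
Let $h\ge0$ be $2\pi/N$-periodic in $\theta$, and let $f$ be locally in $H^1$
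away from the axis. Then
\[
\int hf^2\lesssim\frac1N\Big(\int mh^2\Big)^{1/2}
\int\Big(|\nabla f|^2+\Big(1+\frac Nr\Big)^2f^2\Big).
\]
\end{lemma}

\begin{proof}
The function $\rho:=m/N=(1+N/r)^{-1}$ is Lipschitz with constant $1/N\le1/8$.
So the complement of the axis can be covered by balls $B_i=B(x_i,\rho_i)$, with
$\rho_i=\rho(x_i)$, whose overlap is bounded by an absolute constant. On $B_i$
the function $\rho$ is comparable to $\rho_i$. Since $2r\sin(\pi/N)>2\rho$, the
$N$ rotated copies of $B_i$ are disjoint. Hence
\[
\int_{B_i}h^2\lesssim\frac1{N^2\rho_i}\int mh^2 .
\]
By Sobolev's inequality,
\[
\|f\|_{L^4(B_i)}^2\lesssim\rho_i^{1/2}\int_{B_i}\big(|\nabla f|^2+\rho^{-2}f^2\big).
\]
We bound $\int_{B_i}hf^2$ by $\|h\|_{L^2(B_i)}\|f\|^2_{L^4(B_i)}$ and sum over $i$.
\end{proof}

We can now estimate the cubic terms in the weighted enstrophy identities,
\[
\mathcal N_\mu(w):=\int\mu\,\zeta\cdot(\zeta\cdot\nabla)w
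+\frac12\int(\partial_r\mu)\,w_r|\zeta|^2 .
\]

\begin{proposition}\label{prop:cubic}
We have
\begin{align}
|\mathcal N_{r^{-2}}(w)|&\lesssim N^{-1}X^{1/2}(D_Y+Y),\label{NY}\\
|\mathcal N_m(w)|&\lesssim N^{-1}X^{1/2}(D_X+X)
+\big(\|w\|_2Y^{1/2}Z\big)^{1/2}D_X^{1/2}.\label{NX}
\end{align}
\end{proposition}

\begin{proof}
Expand $\mathcal N_\mu(\wb+\wt)$. The underlying trilinear form is invariant
under rotations about the axis. Thus the terms containing exactly one factor
$\wt$ do not change when $\wt$ is replaced by its average, which is zero. The
terms with at least two such factors give
\[
|\mathcal N_\mu(w)-\mathcal N_\mu(\wb)|\lesssim
\int\mu h\Big(|\nabla\wt|^2+\frac{|\wt|^2}{r^2}\Big),\qquad
h:=|\nabla\wb|+|\nabla\wt| .
\]
Apply Lemma \ref{lem:sector} with $f=\mu^{1/2}|\nabla\wt|$ and with
$f=\mu^{1/2}|\wt|/r$. In both cases \eqref{hardy} yields
\[
\int\Big(|\nabla f|^2+\Big(1+\frac Nr\Big)^2f^2\Big)\lesssim
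\int\mu\big(|\nabla^2\wt|^2+|\nabla\wt|^2\big).
\]
By Lemma \ref{lem:divcurl} we conclude that
\begin{equation}\label{fluct}
|\mathcal N_\mu(w)-\mathcal N_\mu(\wb)|\lesssim
N^{-1}X^{1/2}\int\mu\big(|\nabla\zt|^2+|\zt|^2\big).
\end{equation}

For the mean, $(\zb\cdot\nabla)\wb=r^{-1}\wb_r\zb$, so that
\[
\mathcal N_\mu(\wb)=\int\Big(\frac\mu r+\frac{\partial_r\mu}2\Big)\wb_r|\zb|^2 .
\]
This vanishes for $\mu=r^{-2}$, which proves \eqref{NY}.

Now let $\mu=m$. For $R\in2^{\mathbb Z}$, denote by $|\cdot|_R$ the $L^2$ norm
on the shell $S_R=\{R\le r<2R\}$. Ladyzhenskaya's inequality on a strip of the
$(r,z)$ plane, together with
$|\nabla\zb|^2=|\nabla\zb_\theta|^2+\zb_\theta^2/r^2$, gives
\[
\|\zb\|^2_{L^4(S_R)}\lesssim R^{-1/2}|\zb|_R|\nabla\zb|_R .
\]
Since $m\le r$, it follows that
\[
\int_{S_R}\frac mr|\wb_r||\zb|^2\lesssim
|\wb_r|_R\,|\zb/r|_R\,|m^{1/2}\nabla\zb|_R .
\]
Each of the first two factors can be bounded in two ways:
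\[
|\wb_r|_R\lesssim\min\{\|w\|_2,\ R|\nabla\wb|_R\},\qquad
|\zb/r|_R\lesssim\min\{Y^{1/2},\ R^{-1}|\nabla\wb|_R\}.
\]
In the product of the geometric means the powers of $R$ cancel, and we get
\[
|\wb_r|_R\,|\zb/r|_R\lesssim(\|w\|_2Y^{1/2})^{1/2}|\nabla\wb|_R .
\]
Summing over $R$ by Cauchy--Schwarz and adding \eqref{fluct}, we obtain
\eqref{NX}.
\end{proof}

\section{Proof of Theorem \ref{thm:time}}\label{sec:time}

The statement is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, so
we take $T=1$. In this section constants may depend on $A$. We assume
$\delta\le1$ and write
\[
E:=\delta N,\qquad a:=e^{t\Delta}a_0,\qquad b:=\curl a,\qquad w:=u-a .
\]
The quantities $\zeta,X,Y,Z,D_X,D_Y$ are those of Section \ref{sec:prelim} for
the field $w(t)$.

\subsection{The energy of the perturbation}
By \eqref{H1},
\[
\|\Delta a(t)\|_\infty\lesssim t^{-1/2}\|\nabla a(t/2)\|_\infty\lesssim t^{-11/8}.
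\]
Thus $a(t)=a(1)+a_2(t)$, where $\|\nabla a(1)\|_\infty\le A$ and
$\|a_2(t)\|_\infty\lesssim t^{-3/8}$. In particular $a\in L^2(0,1;L^\infty)$,
so $a$ is an admissible test field in the equation for $u$. We combine the
resulting identity with the energy inequality for $u$ and the energy identity
for $a$, and find
\[
\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\le\|w_0\|_2^2
+2\int_0^t\!\!\int(u\cdot\nabla)w\cdot a .
\]
Insert $u=a+w$ and integrate by parts in the term
$(w\cdot\nabla)w\cdot a(1)$. This gives
\[
\Big|\int(u\cdot\nabla)w\cdot a\Big|\le
\|a\|_4^2\|\nabla w\|_2+A\|w\|_2^2+\|a_2\|_\infty\|w\|_2\|\nabla w\|_2 .
\]
By Gronwall's lemma and \eqref{H2},
\begin{equation}\label{energy}
\sup_{0\le t\le1}\|w(t)\|_2^2+\int_0^1Z\,dt\lesssim E .
\end{equation}
The norm $\|a(t)\|_4$ is nonincreasing, so $\|a(1/4)\|_4^4\le4E$. By the
smoothing of the heat flow we have, for $1/2\le t\le1$,
\begin{equation}\label{abounds}
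\sum_{k=1}^3\|\nabla^ka\|_\infty\lesssim1,\qquad
\sum_{k=0}^3\|\nabla^ka\|_4^4\lesssim E .
\end{equation}

\subsection{Choice of a starting time}
By \eqref{energy} and Fubini's theorem,
\[
\int_{1/2}^{3/4}\Big(Z(s)+\int_s^1\frac{Z(t)}{(t-s)^{3/4}}\,dt\Big)ds\lesssim E .
\]
We can therefore fix $s\in(1/2,3/4)$ such that $u(s)\in H^1$, the energy
inequality holds from $s$, and
\begin{equation}\label{start}
Z(s)+\int_s^1\frac{Z(t)}{(t-s)^{3/4}}\,dt\lesssim E .
\end{equation}
Let $T^*$ be given by (F1), and set $T_1=\min(T^*,1)$. The function $X$ is
continuous on $[s,T_1)$, and
\begin{equation}\label{Xs}
X(s)\le NZ(s)\lesssim\delta N^2 .
\end{equation}

\subsection{Two differential inequalities}
On $(s,T_1)$ the field $\zeta$ solves
\[
\partial_t\zeta-\Delta\zeta+(u\cdot\nabla)\zeta-(\zeta\cdot\nabla)w=F,
\]
where
\[
F=(\zeta\cdot\nabla)a+(b\cdot\nabla)w+(b\cdot\nabla)a
-(w\cdot\nabla)b-(a\cdot\nabla)b .
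\]
We claim that
\begin{equation}\label{Fbounds}
\|F\|_2^2\lesssim Z+E,\qquad\|F/r\|_2^2\lesssim Y+Z+E .
\end{equation}
The first bound follows at once from \eqref{energy} and \eqref{abounds}. For
the second we use \eqref{poinc}, which applies to $w_h$, $a_h$, $b$ and
$\partial_zb$. It gives $|b|+|\partial_zb|\lesssim r$, and hence
\[
\frac{|F|}r\lesssim\frac{|\zeta|}r+|\nabla w|+\frac{|w_h|}r+|w_z|
+\frac{|b|}r|\nabla a|+\frac{|a_h|}r|\nabla b|+|a_z|\frac{|\partial_zb|}r .
\]
The squared $L^2$ norms of the first four terms are $\lesssim Y+Z+E$. Each of
the last three terms is a product of two functions whose $L^4$ norms are
$\lesssim E^{1/4}$. This proves \eqref{Fbounds}.

Multiplying the equation by $\mu\zeta$ and integrating, we obtain
\[
\frac12\frac d{dt}\int\mu|\zeta|^2-\int\mu\,\zeta\cdot\Delta\zeta
=\mathcal N_\mu(w)+\frac12\int(\partial_r\mu)\,a_r|\zeta|^2+\int\mu\,\zeta\cdot F .
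\]
Since $|a_r|\lesssim r$, the middle term on the right is
$\lesssim\int\mu|\zeta|^2$. The last term is $\lesssim Y+Z+E$ when
$\mu=r^{-2}$, and $\lesssim X+N(Z+E)$ when $\mu=m$.

We now use Lemma \ref{lem:diss}, Proposition \ref{prop:cubic} and Young's
inequality. They provide an absolute constant $\eta>0$ such that, at any time
when
\begin{equation}\label{boot}
X\le\eta N^2,
\end{equation}
the terms containing $D_X$ and $D_Y$ are absorbed by the dissipation, and
\begin{align}
\dot Y+c_1\frac{Y^2}Z&\le C_1(Y+Z+E),\label{odeY}\\
\dot X&\le C_1\big(X+(EY)^{1/2}Z+N(Z+E)\big).\label{odeX}
\end{align}
If $Z=0$ then $Y=0$, and the quotient is read as $0$.

\subsection{Conclusion of the proof}
By \eqref{Xs}, condition \eqref{boot} holds strictly at time $s$ when $\delta$
is small. Let $(s,T_2)\subset(s,T_1)$ be the maximal interval on which it
holds.

We first bound $Y$. No information on $Y(s)$ is needed. Put
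\[
W(t):=e^{-C_1(t-s)}Y(t)-C_1\int_s^t(Z+E)\,d\tau .
\]
By \eqref{odeY}, $\dot W\le-c_1W_+^2/Z$. So $W$ is nonincreasing, and if
$W(t)>0$ then
\[
\frac1{W(t)}\ge c_1\int_s^t\frac{d\tau}{Z}\ge
c_1(t-s)^2\Big(\int_s^tZ\,d\tau\Big)^{-1}.
\]
By \eqref{start} we have $\int_s^tZ\lesssim E(t-s)^{3/4}$. Consequently
\begin{equation}\label{Ybound}
Y(t)\lesssim E(t-s)^{-5/4},\qquad s<t<T_2 .
\end{equation}

Next we bound $X$. By \eqref{Ybound},
\[
(EY)^{1/2}\lesssim E(t-s)^{-5/8}\le E(t-s)^{-3/4}.
\]
Using \eqref{start} once more, we get $\int_s^{T_2}(EY)^{1/2}Z\,dt\lesssim E^2$.
Then \eqref{odeX}, \eqref{energy} and \eqref{Xs} imply
\[
X(t)\lesssim\delta N^2+E^2+NE\lesssim\delta N^2,\qquad s<t<T_2 .
\]
We fix $\delta$ so small that this gives $X\le\eta N^2/2$. By continuity,
$T_2=T_1$.

Since $m+r^{-2}\ge1/2$, we arrive at
\[
Z(t)\le2(X+Y)\lesssim N^2+N(t-s)^{-5/4},\qquad s<t<T_1 .
\]
Thus $\|\nabla u(t)\|_2$ stays bounded as $t\uparrow T_1$, and (F1) forces
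$T^*>1$. This proves that $u$ is smooth near $t=1$. Finally, for
$7/8\le t\le1$,
\[
\|u\|_6\lesssim Z^{1/2}+\|a\|_6\lesssim N,
\]
and (F2) gives $\|u(1)\|_\infty\lesssim N^2$.\qed

\section{Proof of Theorem \ref{thm:global} and Proposition \ref{prop:sharp}}
\label{sec:global}

We begin with \eqref{hyp:weak}. Both conditions are scale invariant, so it is
enough to verify \eqref{H1} and \eqref{H2} for $T=1$, with an absolute constant
$A$. Let $\PP$ be the Leray projection. The operator $\PP$, radial Fourier
multipliers, and truncations according to the modulus of a field all preserve
$N$-symmetry.

\subsection{Data in weak $L^3$}
Set
\[
a_0=\PP(u_0\mathbf 1_{\{|u_0|\le1\}}),\qquad
w_0=\PP(u_0\mathbf 1_{\{|u_0|>1\}}).
\]
The kernel of $\nabla e^{t\Delta}\PP$ has $L^1$ norm $Ct^{-1/2}$, which gives
\eqref{H1}. As $\PP$ is bounded on $L^2$ and $L^4$,
\[
\|w_0\|_2^2+\|a_0\|_4^4\lesssim\int\min\{|u_0|^2,|u_0|^4\}
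\lesssim\|u_0\|^3_{L^{3,\infty}}\le c^3N .
\]
So \eqref{H2} holds when $c$ is small.

\subsection{Data with a bound on the heat flow}
Write $u_0=\sum_{j\ge0}f_j$, using a radial inhomogeneous Littlewood--Paley
decomposition. Let $Q_j$ be enlarged radial projections, with $Q_jf_j=f_j$. The
second condition in \eqref{hyp:weak} gives $\|f_j\|_4^4\lesssim c^4N2^j$. Define
\[
g_j:=f_j\mathbf 1_{\{|f_j|\le2^{3j/4}\}},\qquad
w_0:=\sum_{j\ge0}\PP Q_j(f_j-g_j),\qquad
a_0:=u_0-w_0=\sum_{j\ge0}\PP Q_jg_j .
\]
Then
\[
\|f_j-g_j\|_2^2\le2^{-3j/2}\|f_j\|_4^4\lesssim c^4N2^{-j/2},
\]
so $\|w_0\|_2^2\lesssim c^4N$. For $0<t\le1$ and an absolute $\kappa>0$, the
standard kernel bounds give
\begin{align*}
\|\nabla e^{t\Delta}a_0\|_\infty&\lesssim
\sum_{j\ge0}2^{7j/4}e^{-\kappa4^jt}\lesssim t^{-7/8},\\
\|e^{t\Delta}a_0\|_4&\lesssim cN^{1/4}\sum_{j\ge0}2^{j/4}e^{-\kappa4^jt}
\lesssim cN^{1/4}t^{-1/8}.
\end{align*}
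For $j=0$ we have used that $\nabla\PP Q_0$ has an integrable kernel. Thus
\eqref{H1} and \eqref{H2} hold for small $c$, and the last assertion of Theorem
\ref{thm:global} is proved.

\subsection{Uniqueness}
We use the following estimates of Luc\`a, recalled in Sections 2 and 3 of
\cite{DL}:
\[
\sup_{t>0}t^{1/8}\|e^{t\Delta}u_0\|_4+\|e^{t\Delta}u_0\|_{L^8_tL^4_x}
\lesssim\||x|^{-1/2}u_0\|_{L^2_{|x|}L^4_\theta}.
\]
After decreasing $c$ in \eqref{hyp:strong}, we see that it implies
\eqref{hyp:weak}. Moreover, $e^{t\Delta}u_0$ belongs to $L^5_tL^5_x$ in the
first case of \eqref{hyp:strong} and to $L^8_tL^4_x$ in the second. Picard
iteration gives a solution in the same space on a short time interval, and this
is a Leray--Hopf solution because $u_0\in L^2$.

Let $u$ be an $N$-symmetric Leray--Hopf solution. By (F3) it coincides with the
local solution. By \eqref{bound} and the energy inequality, it remains in the
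same space on every bounded interval. A second application of (F3) shows that
it is the only Leray--Hopf solution.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $v_0\in C_c^\infty$ be divergence free. Given $N$, let $x_R$ be the point
with $r=R$, $\theta=\pi/(2N)$ and $z=0$, and put
\[
U_0^R(x):=\sum_{g\in G_N}g\,v_0(g^{-1}x-x_R).
\]
This field is $N$-symmetric, and the distances between its $2N$ pieces tend to
infinity with $R$. For large $R$ we have
$\|U_0^R\|_3=(2N)^{1/3}\|v_0\|_3$. The support of $U_0^R$ meets the sphere of
radius $\rho$ only if $|\rho-R|\le C(v_0)$, and then in a solid angle at most
$C(v_0)NR^{-2}$. Hence
\[
\||x|^{-1/2}U_0^R\|_{L^2_{|x|}L^4_\theta}\le C(v_0)N^{1/4}.
\]

We can thus fix $N=N_k$ so that the hypothesis applies to $U^R_0$ for all large
$R$. The corresponding solutions $U^R$ are bounded in $L^\infty(\R^+\times\R^3)$
uniformly in $R$. For small times this follows from the local theory for
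bounded data, and for later times from the bound $B_k$. They are also uniformly
bounded in the energy class. By the Aubin--Lions lemma, a subsequence of
$U^R(t,x+x_R)$ converges locally to a bounded weak solution in the energy class
with datum $v_0$. Such a solution is smooth.\qed

\section{Proof of Theorem \ref{thm:parab}}\label{sec:parab}

We first prove a local bound which depends only on $M$; estimates of this kind
appear in \cite{FL}. For $R\ge1$ let $\sigma=(R^2+|x|^2)^{-1/2}$, and set
\[
e(t):=\int\sigma^{3/2}|u|^2,\qquad d(t):=\int\sigma^{3/2}|\nabla u|^2 .
\]
Summation over dyadic shells gives $e(0)\lesssim MR^{-1/2}$. The weight
$\sigma^{5/2}$ belongs to the Muckenhoupt class $A_{3/2}$, uniformly in $R$.
Together with the Sobolev inequality, this gives
\[
\int\sigma^{5/2}\big(|u|^3+|P|^{3/2}\big)\lesssim\int\sigma^{5/2}|u|^3
\lesssim R^{-1/4}e^{3/4}(d+R^{-2}e)^{3/4}.
\]
Since $u$ has finite energy, $\sigma^{3/2}$ can be used as a test function in
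the local energy inequality. After Young's inequality we obtain
\[
e(t)+\int_0^td\le e(0)+C\int_0^t\big(R^{-2}e+R^{-1}e^3\big).
\]
If $R$ is a large multiple of $1+M$, it follows that
\[
\sup_{0\le t\le2}e(t)+\int_0^2d\lesssim MR^{-1/2}.
\]
So on each cylinder $(0,2)\times B(0,\rho)$, the energy norms of $u$ and the
$L^{3/2}$ norm of $P$ are bounded in terms of $M$ and $\rho$.

Suppose now that the theorem fails for some $M$ and $\alpha$. Then there are
$N_n\to\infty$ and $N_n$-symmetric suitable weak solutions $u_n$ which satisfy
the hypothesis and have a singular point in $\Pi_\alpha$. By scaling we may
take this point to be $(1,x_n)$, with $|x_n|^2<\alpha$, and we may assume that
$x_n\to x_*$.

By \cite{RuS}, a sequence of suitable weak solutions with the above local
bounds has a subsequence converging in $L^3_{loc}$ to a suitable weak solution
$u_*$, and any interior limit of singular points is singular for $u_*$. Thus
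$(1,x_*)$ is a singular point of $u_*$.

Every rotation about the axis is a limit of elements of $G_{N_n}$, and the
reflection belongs to all these groups. Hence $u_*$ is axisymmetric without
swirl. But a suitable weak solution which is axisymmetric without swirl has no
interior singular points \cite{Kang,Ser}. This is a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{Bar} T. Barker. Uniqueness results for weak Leray--Hopf solutions of
the Navier--Stokes system with initial values in critical spaces.
{\em J. Math. Fluid Mech.}, 20:133--160, 2018.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg. Partial regularity of
suitable weak solutions of the Navier--Stokes equations.
{\em Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{Cal} C. P. Calder\'on. Existence of weak solutions for the
Navier--Stokes equations with initial data in $L^p$.
{\em Trans. Amer. Math. Soc.}, 318:179--200, 1990.

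\bibitem{DL} P. D'Ancona and R. Luc\`a. On the regularity set and angular
integrability for the Navier--Stokes equation. arXiv:1501.07780.

\bibitem{DL2} P. D'Ancona and R. Luc\`a. Stability properties of the regular
set for the Navier--Stokes equation. arXiv:1511.08890.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset. Weak
solutions for Navier--Stokes equations with initial data in weighted $L^2$
spaces. {\em Arch. Ration. Mech. Anal.}, 237:347--382, 2020.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon. Asymptotics and
stability for global solutions to the Navier--Stokes equations.
{\em Ann. Inst. Fourier}, 53:1387--1424, 2003.

\bibitem{IRS} D. Iftimie, G. Raugel and G. R. Sell. Navier--Stokes equations in
thin 3D domains with Navier boundary conditions.
{\em Indiana Univ. Math. J.}, 56:1083--1156, 2007.

\bibitem{Kang} K. Kang. Regularity of axially symmetric flows in a half-space
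in three dimensions. {\em SIAM J. Math. Anal.}, 35:1636--1643, 2004.

\bibitem{KMT1} K. Kang, H. Miura and T.-P. Tsai. An $\epsilon$-regularity
criterion and estimates of the regular set for Navier--Stokes flows in terms of
initial data. arXiv:2006.13145.

\bibitem{KMT2} K. Kang, H. Miura and T.-P. Tsai. Local regularity conditions on
initial data for local energy solutions of the Navier--Stokes equations.
arXiv:2106.03980.

\bibitem{Kato} T. Kato. Strong $L^p$-solutions of the Navier--Stokes equation
in $\R^m$, with applications to weak solutions.
{\em Math. Z.}, 187:471--480, 1984.

\bibitem{KT} H. Koch and D. Tataru. Well-posedness for the Navier--Stokes
equations. {\em Adv. Math.}, 157:22--35, 2001.

\bibitem{Lad} O. A. Ladyzhenskaya. Unique global solvability of the
three-dimensional Cauchy problem for the Navier--Stokes equations in the
presence of axial symmetry. {\em Zap. Nauchn. Sem. LOMI}, 7:155--177, 1968.

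\bibitem{LR} Z. Lei and X. Ren. A simplified proof of finite-time blowup of
Navier--Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{LZ} Y. Liu and P. Zhang. On the global stability of large Fourier mode
for 3-D Navier--Stokes equation. {\em Adv. Math.}, 438, 2024.

\bibitem{RS} G. Raugel and G. R. Sell. Navier--Stokes equations on thin 3D
domains. I. {\em J. Amer. Math. Soc.}, 6:503--568, 1993.

\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski. {\em The
three-dimensional Navier--Stokes equations}. Cambridge University Press, 2016.

\bibitem{RuS} W. Rusin and V. \v Sver\'ak. Minimal initial data for potential
Navier--Stokes singularities. {\em J. Funct. Anal.}, 260:879--891, 2011.

\bibitem{Ser} G. Seregin. A note on local regularity of axisymmetric solutions
to the Navier--Stokes equations. {\em J. Math. Fluid Mech.}, 24, 2022.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich. Axially symmetric flows of
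ideal and viscous fluids filling the whole space.
{\em J. Appl. Math. Mech.}, 32:52--61, 1968.

\end{thebibliography}
\end{document}
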